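\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6.45in,9.7in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Poly}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\oz}{\bar{0}}
\newcommand{\hexframe}{%
 \draw (90:1)--(150:1)--(210:1)--(270:1)--(330:1)--(30:1)--cycle;
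 \node at (90:1.25) {$0$}; \node at (150:1.25) {$a$};
 \node at (210:1.25) {$b$}; \node at (270:1.25) {$\oz$};
 \node at (330:1.25) {$\bar a$}; \node at (30:1.25) {$\bar b$};}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the restriction formulas\\[1mm] for cluster variables of type B and C}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Ciliberti showed that the $F$-polynomials and $\bg$-vectors of a cluster algebra of type $B_n$ or $C_n$, for an arbitrary initial seed, can be written in terms of those of type $A_n$. We give a short proof. As long as the diameter of the initial triangulation is not flipped, the three algebras have the same seeds up to a rescaling. Every remaining cluster variable is at most two mutations away from such a seed. Carrying out these two mutations gives the formulas.
\end{abstract}

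\tableofcontents

\section{Introduction}

In type $A_n$, cluster variables are indexed by the diagonals of the polygon $\Poly_{n+3}$ with $n+3$ vertices, and seeds by its triangulations. In types $B_n$ and $C_n$ one takes the regular polygon $\Poly_{2n+2}$ with its half-turn $\theta$, and uses $\theta$-orbits of diagonals and $\theta$-invariant triangulations instead \cite{CAII}.

A $\theta$-invariant triangulation $T$ contains a single diameter $d$. Merging the vertices on the right of $d$ into one vertex $\ast$ turns $\Poly_{2n+2}$ into $\Poly_{n+3}$. This operation is called \emph{restriction} and is denoted by $\Res$. Ciliberti \cite{Cil24} used it to compare the algebras $\A^B(T)$ and $\A^C(T)$ with principal coefficients in $T$ with the algebra of type $A_n$ with principal coefficients in $\Res(T)$. In this paper we give a new proof of the resulting formulas.

Write $F_\gamma$ and $\bg_\gamma$ for the $F$-polynomial and the $\bg$-vector of a diagonal $\gamma$ of $\Poly_{n+3}$. Give $d$ the index $n$, and put $D=\operatorname{diag}(1,\dots,1,2)$. The main result of \cite{Cil24} is the following.

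\begin{theorem*}[\ref{thmB}]
Let $\mathcal O\not\subset T$ be a $\theta$-orbit, and let $F$ and $\bg$ be the $F$-polynomial and the $\bg$-vector of its cluster variable in $\A^B(T)$.
\begin{itemize}
\item[(i)] If $\Res(\mathcal O)=\{\gamma\}$, then $F=F_\gamma$. Moreover $\bg=D\bg_\gamma+\be_n$ if $\gamma$ crosses $d$, and $\bg=D\bg_\gamma$ if it does not.
\item[(ii)] If $\Res(\mathcal O)$ consists of two diagonals $(a,\ast)$ and $(b,\ast)$, then
\[
F=F_{(a,\ast)}F_{(b,\ast)}-\by^{\bc_{ab}}F_{(a,b)},\qquad \bg=D(\bg_{(a,\ast)}+\bg_{(b,\ast)}+\be_n),
\]
where $\bc_{ab}\in\{0,1\}^n$ records the elementary laminations that cross both diagonals.
\end{itemize}
\end{theorem*}

We also prove its counterpart in type $C$, Theorem \ref{thmC}.

The proof in \cite{Cil24} is an induction on the number of crossings of $\mathcal O$ with $T$. It separates several configurations and follows $\bc$-vectors along a mutation sequence chosen for each of them. The $\bg$-vectors need a second, parallel induction. We keep from \cite{Cil24} the idea of comparing the extended exchange matrices of the three types, but we postpone the flip of $d$. Until $d$ is flipped, types $A$ and $B$ differ only by the substitution $u_n\mapsto u_n^2$ in the initial variable of $d$. Any orbit that crosses $d$ can then be reached by flipping $d$ and at most one more orbit. So the theorem comes down to a single computation with two columns of a matrix. This computation gives the cluster variable itself, hence $F$ and $\bg$ together.

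The type $B$ formula was later extended to surfaces with an involution in \cite{Cil25b}. There the exchange relations of the skew-symmetrizable algebra, coefficients included, are imported from the theory of orbifolds \cite{FeST,FeT}. We treat only the polygon, and we assume nothing about coefficients in types $B$ and $C$. Apart from the definitions and the polygon models, our only input is the description of the $\bc$-vectors of type $A$ by Fomin and Thurston \cite{FT}, which \cite{Cil24} uses as well.

The shape of our identities \eqref{eqB} and \eqref{eqC} goes back to Fomin and Zelevinsky \cite[Section 12.3]{CAII}. For coefficients attached to the sides of the polygon, they realize type $B_n$ by Pl\"ucker coordinates and quadratic expressions in them, and type $C_n$ by $SO_2$-invariants of plane vectors. We do not use these realizations. Other expansion formulas in types $B$ and $C$ are due to Musiker \cite{Mus} for the bipartite seed and to Tran \cite{Tra} and Yang \cite{Yan} for acyclic seeds. Perfect matching formulas for all seeds are deduced from the restriction formulas in \cite{Cil25a}.

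Section \ref{s2} fixes conventions and states the results we quote. Section \ref{s3} contains the two theorems and the proof in type $B$. The proof in type $C$ is in Section \ref{s4}.

\section{Background}\label{s2}

\subsection{Seeds with principal coefficients}

We follow \cite{CAIV}. Let $\be_1,\dots,\be_n$ be the standard basis of $\mathbb Z^n$. We write $\by^{\bc}=y_1^{c_1}\cdots y_n^{c_n}$ and $[z]_+=\max(z,0)$, and we apply $[\,\cdot\,]_+$ to vectors entrywise.

A \emph{seed} consists of a cluster $(x_1,\dots,x_n)$ and a $2n\times n$ integer matrix $(b_{ij})$. The lower halves of the columns are the \emph{$\bc$-vectors}. For a skew-symmetrizable $n\times n$ matrix $B$, the initial seed with principal coefficients has cluster $(u_1,\dots,u_n)$ and matrix $\left[\begin{smallmatrix}B\\ I\end{smallmatrix}\right]$. With $x_{n+i}=y_i$, the mutation $\mu_k$ replaces $x_k$ by $x_k'$ and $(b_{ij})$ by $(b'_{ij})$, where
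\begin{equation}\label{exch}
x_kx_k'=\prod_{i=1}^{2n}x_i^{[b_{ik}]_+}+\prod_{i=1}^{2n}x_i^{[-b_{ik}]_+},
\end{equation}
\begin{equation}\label{mut}
b'_{ij}=\begin{cases}-b_{ij}&\text{if $i=k$ or $j=k$,}\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}
It is immediate from \eqref{mut} that
\begin{equation}\label{scale}
\text{$\mu_k$ commutes with multiplying a row or column of index $\neq k$ by a positive number.}
\end{equation}

Every cluster variable lies in $\mathbb Z[u_1^{\pm1},\dots,u_n^{\pm1},y_1,\dots,y_n]$. It is homogeneous for the grading in which $\deg u_i=\be_i$ and $-\deg y_j$ is the $j$-th column of $B$ \cite[Propositions 3.6 and 6.1]{CAIV}. Its degree is its \emph{$\bg$-vector}, and its value at $u_1=\dots=u_n=1$ is its \emph{$F$-polynomial}. If a cluster variable is a sum of two nonzero homogeneous elements, both have its degree, so its $\bg$-vector can be read from either one.

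\subsection{The polygon model in type $A_n$}

Let $\bar T=\{\tau_1,\dots,\tau_n\}$ be a triangulation of $\Poly_{n+3}$. The skew-symmetric matrix $B(\bar T)$ has $(i,j)$ entry $1$ when $\tau_i$ comes right after $\tau_j$ going counterclockwise around a triangle of $\bar T$. The entry is $0$ when $\tau_i$ and $\tau_j$ are not two sides of one triangle. Let $\A^A(\bar T)$ be the cluster algebra with principal coefficients defined by $B(\bar T)$.

Its seeds correspond to triangulations, its mutations to flips, and its cluster variables $x_\gamma$ to diagonals $\gamma$ \cite[Section 12.2]{CAII}. We write $F_\gamma$ and $\bg_\gamma$ for the $F$-polynomial and the $\bg$-vector of $x_\gamma$. For a side $\gamma$ of the polygon we set $x_\gamma=F_\gamma=1$ and $\bg_\gamma=\mathbf 0$.

The \emph{elementary lamination} $L_i$ is the segment obtained from $\tau_i$ by sliding both endpoints slightly clockwise along the boundary. Let $\bd_{ab,ce}\in\{0,1\}^n$ have $i$-th entry $1$ exactly when $L_i$ crosses both $(a,b)$ and $(c,e)$. By Fomin and Thurston, the $\bc$-vectors are given by the shear coordinates of the $L_i$. For a polygon this reads as follows.

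\begin{proposition}[{\cite[Section 12.2]{CAII}, \cite[Chapter 12 and Proposition 17.3]{FT}}]\label{propA}
Let $a,b,c,e$ be vertices in counterclockwise order, and consider a triangulation with triangles $(a,b,c)$ and $(a,c,e)$. In its seed, the column of $(a,c)$ has $\bc$-vector $\bd_{bc,ea}-\bd_{ab,ce}$. The upper half of this column has $1$ in the rows of $(a,b)$ and $(c,e)$, has $-1$ in the rows of $(b,c)$ and $(e,a)$, and is zero elsewhere. Sides of the polygon have no row and are ignored.
\end{proposition}

\subsection{The polygon model in types $B_n$ and $C_n$}

Let $\theta$ be the half-turn of $\Poly_{2n+2}$. Write $\bar a=\theta(a)$, and let $[a,b]$ be the $\theta$-orbit of the diagonal $(a,b)$. In types $B_n$ and $C_n$, seeds correspond to $\theta$-invariant triangulations and cluster variables to $\theta$-orbits of diagonals. A mutation flips the diagonals of one orbit \cite[Section 12.3]{CAII}. We need nothing else about this model.

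\section{Cluster variables of type $B$ and $C$ with principal coefficients}\label{s3}

Fix a $\theta$-invariant triangulation $T$ of $\Poly_{2n+2}$ and orient its diameter $d$. Label the vertices counterclockwise by
\[
0,\ 1,\ \dots,\ n,\ \oz=n+1,\ \bar1,\ \dots,\ \bar n,
\]
so that $d=(0,\oz)$ and $1,\dots,n$ lie on the left of $d$. The next two definitions are from \cite{Cil24}.

\begin{definition}
Merging $\bar1,\dots,\bar n$ into a vertex $\ast$ gives the polygon $\Poly_{n+3}$, with vertices $0,\dots,n,\oz,\ast$. The \emph{restriction} $\Res(\mathcal D)$ of a set $\mathcal D$ of diagonals consists of those images of its elements that are diagonals of $\Poly_{n+3}$. We put $\bar T=\Res(T)=\{\tau_1,\dots,\tau_n\}$, with $\tau_n=d$.
\end{definition}

\begin{definition}
Let $D=\operatorname{diag}(1,\dots,1,2)$. The cluster algebras $\A^B(T)$ and $\A^C(T)$ have principal coefficients and initial matrices $DB(\bar T)$ and $B(\bar T)D$ respectively. In both, the initial seed corresponds to $T$, and $u_i$ to the orbit of $\tau_i$.
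\end{definition}

We write $x^B_{ab}$, $F^B_{ab}$, $\bg^B_{ab}$ for the cluster variable of $[a,b]$ in $\A^B(T)$, its $F$-polynomial and its $\bg$-vector, and likewise in type $C$. Symbols without a superscript refer to $\A^A(\bar T)$. The orbits contained in $T$ have $F$-polynomial $1$ and $\bg$-vector $\be_i$ by definition. Every other orbit is of exactly one of three kinds:
\begin{itemize}
\item $[a,b]$ with $0\le a<b\le\oz$, whose restriction $\{(a,b)\}$ does not cross $d$;
\item $[a,\bar a]$ with $1\le a\le n$, whose restriction $\{(a,\ast)\}$ crosses $d$;
\item $[a,\bar b]=[b,\bar a]$ with $1\le a<b\le n$, whose restriction is $\{(a,\ast),(b,\ast)\}$.
\end{itemize}
For $0\le a<b\le n$ we put $\bc_{ab}=\bd_{a\ast,b\ast}$.

\subsection{Type B}

\begin{theorem}[{\cite[Theorem 3.7]{Cil24}}]\label{thmB}
For the three kinds of orbits not contained in $T$ we have, respectively,
\begin{align*}
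F^B_{ab}&=F_{(a,b)}, & \bg^B_{ab}&=D\bg_{(a,b)},\\
F^B_{a\bar a}&=F_{(a,\ast)}, & \bg^B_{a\bar a}&=D\bg_{(a,\ast)}+\be_n,\\
F^B_{a\bar b}&=F_{(a,\ast)}F_{(b,\ast)}-\by^{\bc_{ab}}F_{(a,b)}, & \bg^B_{a\bar b}&=D(\bg_{(a,\ast)}+\bg_{(b,\ast)}+\be_n).
\end{align*}
\end{theorem}

\begin{example}\label{ex}
Let $n=2$ and $\tau_1=(1,\oz)$. Then $F_{(1,\ast)}=1+y_2$, $F_{(2,\ast)}=1+y_2+y_1y_2$, $\bg_{(1,\ast)}=(1,-1)$, $\bg_{(2,\ast)}=(0,-1)$ and $\bc_{12}=(1,1)$. The theorem gives $F^B_{1\bar2}=(1+y_2)^2+y_1y_2^2$ and $\bg^B_{1\bar2}=(1,-2)$.
\end{example}

The proof uses two lemmas. The first concerns type $A$ only. Put
\[
s_a=x_{(a,\oz)},\qquad t_a=x_{(a,\ast)},\qquad \Delta_{ab}=\by^{\bc_{ab}}x_{(a,b)},\qquad w_a=\Delta_{0a}.
\]
Note that $s_0=u_n$ and $t_0=1$.

\begin{lemma}\label{lemA}
Let $0\le a<b\le n$. In a triangulation with triangles $(a,b,\oz)$ and $(a,\oz,\ast)$, the $\bc$-vector of $(a,\oz)$ is $\bc_{ab}$. Moreover,
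\begin{equation}\label{det}
\Delta_{ab}=s_at_b-s_bt_a,\qquad\text{and in particular}\qquad w_b=u_nt_b-s_b .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau_i=(l,m)$ with $0\le l<m\le\oz$, then $L_i$ separates $l,\dots,m-1$ from the other vertices, among which are $\oz$ and $\ast$. So $L_i$ misses $(\oz,\ast)$, and it crosses $(b,\oz)$ if and only if it crosses $(b,\ast)$. Proposition \ref{propA} gives the $\bc$-vector $\bd_{b\oz,\ast a}-\bd_{ab,\oz\ast}=\bc_{ab}$. The exchange relation \eqref{exch} is then $s_at_b=\by^{\bc_{ab}}x_{(a,b)}+s_bt_a$.
\end{proof}

Let $S$ be a triangulation of $\Poly_{n+3}$ containing $d$. It is reached from $\bar T$ by flips on the left of $d$, that is, by mutations $\mu_k$ with $k\ne n$. In types $B$ and $C$, the same mutations lead to the $\theta$-invariant triangulation that contains $d$ and agrees with $S$ on its left. In each of the three algebras, we call the seed so obtained the \emph{seed of $S$}. Its $n$-th cluster variable is still $u_n$.

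Let $\varphi$ be the substitution $u_n\mapsto u_n^2$, which fixes the other $u_i$ and all the $y_j$.

\begin{lemma}\label{lemB}
The matrix of the seed of $S$ in type $B$ is the one in type $A$ with row $n$ doubled. For each diagonal $(a,b)\neq d$ of $S$ we have $x^B_{ab}=\varphi(x_{(a,b)})$.
\end{lemma}

\begin{proof}
Both claims hold for $S=\bar T$. By \eqref{scale}, the first is preserved by $\mu_k$ for $k\neq n$. Doubling row $n$ doubles the exponent of $u_n$ in \eqref{exch} and changes nothing else, so the second is preserved too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We show that, for the three kinds of orbits,
\begin{equation}\label{eqB}
x^B_{ab}=\varphi(x_{(a,b)}),\qquad x^B_{a\bar a}=u_n\,\varphi(t_a),\qquad x^B_{a\bar b}=\varphi(u_nt_at_b-\Delta_{ab}).
\end{equation}
Setting all $u_i=1$ then gives the $F$-polynomials. The $\bg$-vectors follow as well, because $\varphi$ sends an element of degree $\bg$ in type $A$ to one of degree $D\bg$ in type $B$, as one sees on the generators $u_i$ and $y_j$.

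The first identity in \eqref{eqB} is Lemma \ref{lemB}, applied to any $S$ containing $d$ and $(a,b)$.

\emph{First mutation.} Let $1\le a\le n$, and choose $S$ with the triangle $(0,a,\oz)$. By Proposition \ref{propA} and Lemma \ref{lemA}, column $n$ in type $A$ has $1$ at $(0,a)$, has $-1$ at $(a,\oz)$, and has $\bc$-vector $\bc_{0a}$. Since $b_{nn}=0$, it is the same in type $B$. The mutation $\mu_n$ replaces $d$ by $(a,\bar a)$. Hence, by \eqref{det},
\[
u_n\,x^B_{a\bar a}=\varphi(w_a+s_a)=\varphi(u_nt_a)=u_n^2\,\varphi(t_a).
\]
This is the second identity.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\hexframe
\draw[very thick] (90:1)--(270:1);
\draw (150:1)--(270:1); \draw (330:1)--(90:1);
\end{scope}
\node at (2,0) {$\xrightarrow{\ \mu_n\ }$};
\begin{scope}[xshift=4cm]
\hexframe
\draw[very thick] (150:1)--(330:1);
\draw (150:1)--(270:1); \draw (330:1)--(90:1);
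\end{scope}
\node at (6,0) {$\xrightarrow{\ \mu_k\ }$};
\begin{scope}[xshift=8cm]
\hexframe
\draw[very thick] (150:1)--(330:1);
\draw (210:1)--(330:1); \draw (30:1)--(150:1);
\end{scope}
\end{tikzpicture}
\caption{The two mutations. Nothing changes outside this hexagon.}\label{fig}
\end{figure}

\emph{Second mutation.} Let $1\le a<b\le n$, and choose $S$ to have the triangle $(a,b,\oz)$ as well. Let $k$ be the index of $(a,\oz)$. In the seed of $S$, columns $n$ and $k$ of the type $A$ matrix are as follows, all other entries being zero:
\begin{equation}\label{table}
\begin{array}{l|ccccc|c}
 &(0,a)&(a,b)&(b,\oz)&(a,\oz)&d&\bc\text{-vector}\\ \hline
\text{column }n&1&0&0&-1&0&\bc_{0a}\\
\text{column }k&-1&1&-1&0&1&\bc_{ab}-\bc_{0a}
\end{array}
\end{equation}
Only the last entry needs comment. Since $b_{nk}>0$, rule \eqref{mut} says that $\mu_n$ adds $b_{nk}[\text{column }n]_+$ to column $k$ and changes the sign of $b_{nk}$. In type $A$ this adds $\bc_{0a}$ to the $\bc$-vector of $(a,\oz)$. The result is $\bc_{ab}$ by Lemma \ref{lemA}, because $\mu_n$ creates the triangle $(a,\oz,\ast)$.

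In type $B$ the only change in \eqref{table} is that $b_{nk}=2$. So after $\mu_n$, column $k$ is
\[
(\,1,\ 1,\ -1,\ 0,\ -2\mid \bc_{ab}+\bc_{0a}\,).
\]
Now $\mu_k$ replaces $[a,\oz]$ by $[a,\bar b]$, see Figure \ref{fig}. Its exchange relation is
\[
\varphi(s_a)\,x^B_{a\bar b}=\varphi(w_a\Delta_{ab})+(x^B_{a\bar a})^2\varphi(s_b)=\varphi\big(w_a\Delta_{ab}+u_nt_a^2s_b\big).
\]
By \eqref{det},
\[
w_a\Delta_{ab}+u_nt_a^2s_b=u_nt_a(\Delta_{ab}+s_bt_a)-s_a\Delta_{ab}=s_a(u_nt_at_b-\Delta_{ab}).
\]
Dividing by $\varphi(s_a)$ gives the third identity.
\end{proof}

\begin{remark}
In \cite[Section 4]{Cil24}, Theorem \ref{thmB} is translated into the language of orthogonal representations of symmetric quivers. The translation uses only the statement of the theorem, and we do not repeat it.
\end{remark}

\subsection{Type C}

Let $p$ be the vertex with $1\le p\le n$ such that $(0,p,\oz)$ is a triangle of $\bar T$.

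\begin{definition}\label{defC}
Let $1\le a,b\le n$, where $a=b$ is allowed and $b\neq p$. Put
\[
(q,q')=(\oz,0)\ \text{ if } b<p,\qquad (q,q')=(0,\oz)\ \text{ if } b>p.
\]
Let $\bh$ be the vector $\bd_{b\ast,pq}+\bd_{aq,q'\ast}$ with its last entry halved.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.18]{Cil24}}]\label{thmC}
For an orbit $[a,b]$ of the first kind, $F^C_{ab}=F_{(a,b)}$ and $\bg^C_{ab}=\bg_{(a,b)}$. For $1\le a,b\le n$ the following hold.
\begin{itemize}
\item[(i)] If $b=p$, then $F^C_{a\bar b}=F_{(a,\ast)}$ and $\bg^C_{a\bar b}=\bg_{(a,\ast)}+\bg_{(p,\oz)}$.
\item[(ii)] If $b\ne p$, then
\begin{align*}
F^C_{a\bar b}&=F_{(a,\ast)}F_{(b,q)}-\by^{\bh}F_{(a,q')}F_{(b,p)},\\
\bg^C_{a\bar b}&=\bg_{(a,\ast)}+\bg_{(b,q)}+\bg_{(p,\oz)}-\bg_{(p,q)}.
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}
The diagonal $(b,q)$ crosses the same diagonals of $\bar T$ as $(b,\ast)$, except for $d$. So $\{(a,\ast),(b,q)\}$, or $\{(a,\ast)\}$ when $b=p$, is the \emph{rotated restriction} of \cite{Cil24}, where the vertices $p,q,q'$ are described through auxiliary orbits. The term $\bg_{(p,\oz)}$ is $\be_i$ if $(p,\oz)$ is a diagonal $\tau_i$, which is then clockwise from $\tau_n$, and is $\mathbf 0$ otherwise. In \cite{Cil24} a rule prescribes which of the two vertices plays the role of $b$. The formulas hold for both choices.
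\end{remark}

\begin{example}
In Example \ref{ex} we have $p=1$. For $a=b=2$ we get $q=0$ and $\bh=\be_1$, while $F_{(0,2)}=1+y_1$ and $\bg_{(0,2)}=(-1,0)$. Hence $F^C_{2\bar2}=(1+y_2+y_1y_2)(1+y_1)-y_1=1+y_2(1+y_1)^2$ and $\bg^C_{2\bar2}=(0,-1)$.
\end{example}

\section{Proof of Theorem \ref{thmC}}\label{s4}

We perform the same two mutations, with a column rescaled instead of a row. The description of $L_i$ in the proof of Lemma \ref{lemA} shows that, for $\tau_i=(l,m)$ with $l<m$,
\begin{equation}\label{cab}
(\bc_{ab})_i=1\iff l\le a<b<m .
\end{equation}
In particular $(\bc_{ab})_n=1$.

\begin{lemma}\label{lemC}
Let $S$ be a triangulation of $\Poly_{n+3}$ containing $d$. The matrix of the seed of $S$ in type $C$ is obtained from the one in type $A$ by doubling column $n$ and then halving row $2n$. For each diagonal $(a,b)\ne d$ of $S$ we have $x^C_{ab}=x_{(a,b)}$, and this variable does not involve $y_n$.
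\end{lemma}

\begin{proof}
The first claim holds for $\bar T$, and by \eqref{scale} it is preserved by $\mu_k$ for $k\neq n$. These mutations do not change row $2n$, which is $(0,\dots,0,1)$, because its $k$-th entry is zero. So the columns $k\ne n$ agree in the two types. The corresponding exchange relations therefore agree, and they do not contain $y_n$.
\end{proof}

\begin{proposition}
For all $1\le a,b\le n$,
\begin{equation}\label{eqC}
u_n\,x^C_{a\bar b}=s_as_b+y_n^{-1}w_aw_b .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are symmetric in $a$ and $b$, so let $a\le b$. Choose $S$ as in the proof of Theorem \ref{thmB}. By Lemma \ref{lemC}, column $n$ in type $C$ has $2$ at $(0,a)$, has $-2$ at $(a,\oz)$, and has the nonnegative $\bc$-vector $2\bc_{0a}-\be_n$. The exchange relation of $\mu_n$ is therefore \eqref{eqC} for $a=b$.

Let $a<b$. Column $k$ is as in \eqref{table}, and $\mu_n$ turns it into
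\[
(\,1,\ 1,\ -1,\ 0,\ -1\mid \bc_{ab}+\bc_{0a}-\be_n\,).
\]
The exchange relation of $\mu_k$ is then $s_ax^C_{a\bar b}=y_n^{-1}w_a\Delta_{ab}+x^C_{a\bar a}s_b$. From \eqref{det} we get
\begin{equation}\label{det2}
u_n\Delta_{ab}=s_aw_b-s_bw_a .
\end{equation}
Hence
\[
u_ns_a\,x^C_{a\bar b}=y_n^{-1}w_a(s_aw_b-s_bw_a)+(s_a^2+y_n^{-1}w_a^2)s_b=s_a(s_as_b+y_n^{-1}w_aw_b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The gradings of types $A$ and $C$ differ only in the degree of $y_n$. So Lemma \ref{lemC} settles the orbits of the first kind. It remains to rewrite \eqref{eqC}.

The only diagonal $(l,m)$ of $\bar T$ with $l<p<m$ is $d$. By \eqref{cab}, it follows that $\bc_{bp}=\be_n$ for $b<p$ and $\bc_{0b}=\be_n$ for $b\geq p$. We can now compute $\bh$.
\begin{itemize}
\item If $b<p$, then $\bd_{b\ast,p\oz}+\bd_{a\oz,0\ast}=\bc_{bp}+\bc_{0a}=\be_n+\bc_{0a}$, so $\bh=\bc_{0a}$.
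\item If $b>p$, then $\bd_{a0,\oz\ast}=\mathbf 0$, and $L_n$ misses $(0,p)$. If $\tau_i=(l,m)\neq d$ and $L_i$ crosses $(b,\ast)$, then $m>b>p$, so $l\ge p$. Such an $L_i$ crosses $(0,p)$ exactly when $l=p$. Hence $\bh=\bc_{pb}-\be_n$.
\end{itemize}

\emph{$\bg$-vectors.} The variables $s_a$ and $s_b$ have the same degrees in both gradings. By \eqref{eqC} and the relation $u_nt_a=s_a+w_a$,
\[
\bg^C_{a\bar b}=\bg_{(a,\oz)}+\bg_{(b,\oz)}-\be_n=\bg_{(a,\ast)}+\bg_{(b,\oz)}.
\]
This is the claim for $b\le p$. For every $b\ge p$ we have $u_nt_b=s_b+y_nx_{(0,b)}$, so $\bg_{(b,\oz)}-\bg_{(0,b)}$ is the degree of $y_n$ in type $A$. Thus $\bg_{(b,\oz)}=\bg_{(0,b)}+\bg_{(p,\oz)}-\bg_{(0,p)}$, which gives the claim for $b>p$.

\emph{$F$-polynomials.} Set all $u_i=1$, keeping the same notation. Then
\[
F^C_{a\bar b}=s_as_b+y_n^{-1}w_aw_b,\qquad t_a=s_a+w_a,\qquad s_p=1,\qquad w_p=y_n .
\]
\begin{itemize}
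\item If $b=p$, this gives $F^C_{a\bar b}=t_a=F_{(a,\ast)}$.
\item If $b<p$, then \eqref{det2} for the pair $(b,p)$ reads $y_n^{-1}w_b=s_b-F_{(b,p)}$. Therefore
\[
F^C_{a\bar b}=t_as_b-w_aF_{(b,p)}=F_{(a,\ast)}F_{(b,\oz)}-\by^{\bh}F_{(0,a)}F_{(b,p)}.
\]
\item If $b>p$, then $y_n^{-1}w_b=F_{(0,b)}$, and \eqref{det2} for the pair $(p,b)$ reads $s_b=F_{(0,b)}-\by^{\bh}F_{(p,b)}$. Therefore
\[
F^C_{a\bar b}=t_aF_{(0,b)}-\by^{\bh}s_aF_{(p,b)}=F_{(a,\ast)}F_{(0,b)}-\by^{\bh}F_{(a,\oz)}F_{(p,b)}.
\]
\end{itemize}
These are the formulas of the theorem.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{FeST12}

\bibitem[Cil24]{Cil24} A. Ciliberti, \emph{A categorification of cluster algebras of type B and C through symmetric quivers}, arXiv:2403.11308.

\bibitem[Cil25a]{Cil25a} A. Ciliberti, \emph{Cluster expansion formulas and perfect matchings for type B and C}, J. Algebraic Combin. 62 (2025), no. 2; arXiv:2405.14915.

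\bibitem[Cil25b]{Cil25b} A. Ciliberti, \emph{Skew-symmetrizable cluster algebras from surfaces and symmetric quivers}, arXiv:2512.12247.

\bibitem[FeST12]{FeST} A. Felikson, M. Shapiro and P. Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012), 2953--3002.

\bibitem[FeT17]{FeT} A. Felikson and P. Tumarkin, \emph{Bases for cluster algebras from orbifolds}, Adv. Math. 318 (2017), 191--232.

\bibitem[FT18]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[FZ03]{CAII} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[FZ07]{CAIV} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[Mus11]{Mus} G. Musiker, \emph{A graph theoretic expansion formula for cluster algebras of classical type}, Ann. Comb. 15 (2011), 147--184.

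\bibitem[Tra09]{Tra} T. Tran, \emph{Quantum F-polynomials in classical types}, arXiv:0911.4462.

\bibitem[Yan09]{Yan} S.-W. Yang, \emph{Combinatorial expressions for F-polynomials in classical types}, arXiv:0912.2332.

\end{thebibliography}

\end{document}
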